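\documentclass{amsart}
\usepackage{amssymb, mathtools}
\usepackage[numbers, sort&compress]{natbib}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathrm{CC}}
\allowdisplaybreaks

\title{A short proof that cycle-chords are $e$-positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Wang's positive $e_I$-expansion for cycle-chord graphs. Coloring the chord first reduces the problem to two cliques sharing an edge, for which a telescoping sum suffices. The outcome is a positive formula with no case distinction, and Wang's formula is a regrouping of it.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{chromatic symmetric function} of a graph $G$, defined by \citet{Sta95} in 1995, is the generating function
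\[
X_G=\sum_{\kappa}\prod_{v\in V(G)}x_{\kappa(v)}
\]
of the proper colorings $\kappa$ of $G$. One calls $G$ \emph{$e$-positive} when $X_G$ is a nonnegative combination of products of elementary symmetric functions. Interest in this property comes largely from the conjecture of \citet{SS93}, which \citet{Gua13} reduced to the $e$-positivity of unit interval graphs and \citet{Hik24} proved.

A cycle with one chord is called a \emph{cycle-chord}. \citet{WW23} computed a bivariate generating function for these graphs from the power sum expansion. They also proved $e$-positivity for girth at most $4$, by the method of \citet{GS01}. \citet[Theorem~3.3]{Wang25} settled all cycle-chords by finding an explicit positive expansion indexed by compositions. His proof applies the triple-deletion property of \citet{OS14} to write a cycle-chord as a signed sum of tadpoles, inserts the tadpole formula of \citet{WZ24}, averages over an involution on compositions, and evaluates the resulting signed sums.

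Later, \citet{TV25} obtained the $e$-positivity of cycles with any number of noncrossing chords. They use a trace formula for matrices of forest triples, which they connect with Hikita's tableaux. \citet{Vai26} extended the matrix approach to proper circular arc graphs. That class omits the cycle-chords of girth at least $4$, as these have an induced claw.

Here we prove Wang's theorem, with its exact coefficients, from the definition of $X_G$. None of the results above is used. The idea is to color the chord first. Its ends receive different colors, and a path whose ends have different colors can be traded for an $e$-positive combination of cliques. Only two cliques sharing an edge remain to be computed.

The two ingredients are essentially known, and we credit them where they appear. Our contribution is their combination, which gives the positive formula~\eqref{eq:CC}, together with the passage from that formula to Wang's. The closest earlier formula is the generating function in \cite[Theorem~4.1]{WW23}. It encodes the same symmetric functions, but with subtractions and with divisions by the difference of its two variables, which conceal the positivity.

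Section~\ref{sec:pre} fixes notation and proves the two ingredients. In Section~\ref{sec:main} we obtain the $e$-positivity, see Lemma~\ref{lem:CC}, and then Wang's expansion, see Theorem~\ref{thm:CC}. Section~\ref{sec:theta} explains why the argument stops short of theta graphs.

\section{Preliminary}\label{sec:pre}

We work with an arbitrary finite set of colors, which suffices for identities between symmetric functions. Let $e_k$ be the $k$th elementary symmetric polynomial in the variables $x_c$, with $e_0=1$ and $e_{-1}=0$. We write $e_k^{(c)}$ for $e_k$ with $x_c$ omitted, and $e_k^{(c,d)}$ for $e_k$ with $x_c$ and $x_d$ omitted. Comparing monomials, we have for $k\ge0$ that
\begin{equation}\label{eq:basic}
e_k=e_k^{(c)}+x_ce_{k-1}^{(c)}
\quad\text{and}\quad
ke_k=\sum_c x_ce_{k-1}^{(c)}.
\end{equation}

The notation $I=i_1\dotsm i_z\vDash n$ means that $I$ is a \emph{composition} of $n$, that is, a list of positive integers with sum $|I|=n$. Juxtaposition denotes concatenation. Put
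\[
e_I=e_{i_1}\dotsm e_{i_z},\qquad
u_I=(i_1-1)\dotsm(i_z-1),\qquad
w_I=i_1(i_2-1)\dotsm(i_z-1).
\]
The empty list is the only composition of $0$, and it has $e_I=u_I=1$. Define
\[
f_n=\sum_{I\vDash n}u_Ie_I,
\]
so that $f_0=1$ and $f_n=0$ for $n<0$. Every $f_n$ is $e$-positive. If $E(y)=\prod_c(1+x_cy)=\sum_ke_ky^k$, then the geometric series gives
\begin{equation}\label{eq:f}
\sum_{n\ge0}f_ny^n
=\frac{1}{1-\sum_{k\ge1}(k-1)e_ky^k}
=\frac{1}{E(y)-yE'(y)}.
\end{equation}

A \emph{Smirnov word} is a word in which adjacent letters differ, or equivalently, a proper coloring of a path. For $a\ge1$ and colors $c\ne d$, let
\[
W_a(c,d)=\sum x_{\kappa_1}\dotsm x_{\kappa_{a-1}},
\]
summed over the Smirnov words $c\,\kappa_1\dotsm\kappa_{a-1}\,d$. The first ingredient comes from the classical substitution for counting Smirnov words, see \citet[Example~III.24]{FS09}.

\begin{proposition}\label{prop:path}
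For $a\ge 1$ and $c\ne d$, we have
$W_a(c,d)=\sum_{k\ge0}f_{a-1-k}\,e_k^{(c,d)}$.
\end{proposition}
\begin{proof}
Give each letter $j$ the weight $\xi_j=x_jy/(1+x_jy)$, so that
\[
\xi_j+\xi_j^2+\dotsb=x_jy
\quad\text{and}\quad
\sum_j\xi_j=\frac{yE'(y)}{E(y)}.
\]
Since $c\ne d$, the total weight of all words that begin with $c$ and end with $d$ is $\xi_c\xi_d/(1-\sum_j\xi_j)$. Each such word arises exactly once by taking a Smirnov word from $c$ to $d$ and replacing every letter by a nonempty run of that letter. The nonempty runs of $j$ have total weight $x_jy$. Therefore
\[
x_cx_dy^2\sum_{a\ge1}W_a(c,d)y^{a-1}
=\frac{\xi_c\xi_d}{1-\sum_j\xi_j}
=\frac{x_cx_dy^2E(y)}{(1+x_cy)(1+x_dy)}\cdot\frac{1}{E(y)-yE'(y)}.
\]
The first factor on the right is $x_cx_dy^2\sum_ke_k^{(c,d)}y^k$, and the second is \eqref{eq:f}. Comparing coefficients gives the claim.
\end{proof}

The second ingredient is a pair of identities. Multiplied by $k!\,l!$, their left sides are the chromatic symmetric functions of two cliques sharing a vertex and of two cliques sharing an edge. These graphs are $e$-positive by \citet{Sta95}. An explicit expansion of the former was given by \citet{Tom25}, and both are covered by Hikita's formula~\cite{Hik24}. Our derivation needs only \eqref{eq:basic}. The same two relations for the polynomials $x_ce_k^{(c)}$ start the change of basis in \cite{Vai26}.

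\begin{proposition}\label{prop:cliques}
For $k,l\ge0$,
\begin{align}
\label{eq:vertex}
\sum_cx_ce_k^{(c)}e_l^{(c)}
&=\sum_{r=0}^k(k+l+1-2r)\,e_re_{k+l+1-r},\\
\label{eq:edge}
\sum_{c\ne d}x_cx_de_k^{(c,d)}e_l^{(c,d)}
&=\sum_{r=0}^{\min(k,l)}(k+1-r)(l+1-r)(k+l+2-2r)\,e_re_{k+l+2-r},
\end{align}
where the pairs $(c,d)$ are ordered.
\end{proposition}
\begin{proof}
Let $m=k+l+1$ and $T_r=\sum_cx_ce_r^{(c)}e_{m-1-r}^{(c)}$. For $0\le r\le k$, the second and then the first relation in \eqref{eq:basic} give
\begin{align*}
(m-2r)e_re_{m-r}
&=\sum_cx_c\Bigl(e_re_{m-r-1}^{(c)}-e_{r-1}^{(c)}e_{m-r}\Bigr)\\
&=\sum_cx_c\Bigl(e_r^{(c)}e_{m-r-1}^{(c)}-e_{r-1}^{(c)}e_{m-r}^{(c)}\Bigr)
=T_r-T_{r-1}.
\end{align*}
As $T_{-1}=0$, summing over $r$ proves \eqref{eq:vertex}.

For \eqref{eq:edge}, we may assume $k\le l$ by symmetry. Apply \eqref{eq:vertex} to the sum over $d$, in the variables other than $x_c$, and then to the sum over $c$. The left side becomes
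\[
\sum_{j=0}^k(m-2j)\sum_cx_ce_j^{(c)}e_{m-j}^{(c)}
=\sum_{0\le r\le j\le k}(m-2j)(m+1-2r)\,e_re_{m+1-r}.
\]
This is the right side, because $\sum_{j=r}^k(m-2j)=(k+1-r)(l+1-r)$.
\end{proof}

\section{Deriving the $e$-expansion of cycle-chords}\label{sec:main}

Let $a,b\ge2$ and $n=a+b$. The cycle-chord $\CC_{ab}$ consists of an edge, called the chord, and two internally disjoint paths of lengths $a$ and $b$ joining its ends. It has $n$ vertices. For integers $r\ge0$ and $g,h\ge1$, set
\[
M_{rgh}=gh\,e_r\,e_{r+g+h}\,f_{b-r-g}\,f_{a-r-h}.
\]
These functions are $e$-positive, and only finitely many of them are nonzero.

\begin{lemma}\label{lem:CC}
We have
\begin{equation}\label{eq:CC}
X_{\CC_{ab}}=\sum_{r\ge0}\ \sum_{g,h\ge1}(g+h)M_{rgh}.
\end{equation}
In particular, $\CC_{ab}$ is $e$-positive.
\end{lemma}
\begin{proof}
Once the ends of the chord have received colors $c\ne d$, the two paths are colored independently. By Proposition~\ref{prop:path},
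\[
X_{\CC_{ab}}
=\sum_{c\ne d}x_cx_dW_a(c,d)W_b(c,d)
=\sum_{k,l\ge0}f_{a-1-k}f_{b-1-l}\sum_{c\ne d}x_cx_de_k^{(c,d)}e_l^{(c,d)}.
\]
Insert \eqref{eq:edge}, and put $g=l+1-r$ and $h=k+1-r$.
\end{proof}

Wang's formula requires some more notation. For $I=i_1\dotsm i_z\vDash n$, let $i_{z+1}=i_1$ and $\sigma_k=i_1+\dots+i_k$, with $\sigma_0=0$. Since $0<b<n$, there are unique integers $p,q,s,t$ with $1\le p,q\le z$, $1\le s\le i_p$ and $1\le t\le i_{q+1}$ such that
\[
b=i_1+\dots+i_{p-1}+s=i_2+\dots+i_q+t.
\]
In other words, $p$ and $q$ are determined by
\begin{equation}\label{eq:pq}
\sigma_{p-1}<b\le\sigma_p
\quad\text{and}\quad
\sigma_q<b+i_1\le\sigma_{q+1}.
\end{equation}
Thus $q\ge p-1$, with equality exactly when $b+i_1\le\sigma_p$, that is, when $i_1\le i_p-s$.

\begin{theorem}[Wang]\label{thm:CC}
For $a,b\ge2$ and $n=a+b$, we have
$X_{\CC_{ab}}=\sum_{I\vDash n}\Delta_I(b)w_Ie_I$, where
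\[
\Delta_I(b)=
\begin{dcases*}
s(i_p-s-i_1), & if $i_1\le i_p-s$,\\
e_2(i_p-s,\,i_{p+1},\,\dots,\,i_q,\,t), & if $i_1>i_p-s$,
\end{dcases*}
\]
and $e_2(y_1,\dots,y_k)=\sum_{i<j}y_iy_j$.
\end{theorem}
\begin{proof}
We first observe that $\Delta_I(b)=A_I+B_I-C_I$, where $A_I=s\max(i_p-s-i_1,\,0)$,
\[
B_I=\sum_{k=p}^q(\sigma_k-b)(b+i_1-\sigma_k)
\quad\text{and}\quad
C_I=\sum_{k=p+1}^q(\sigma_{k-1}-b)(b+i_1-\sigma_k).
\]
Indeed, if $i_1\le i_p-s$, then both sums are empty. Otherwise $A_I=0$, and, as in Wang's picture \cite[Theorem~3.5]{Wang25}, the points $\sigma_p,\dots,\sigma_q$ cut the interval $[b,\,b+i_1]$ into pieces of lengths $i_p-s,\,i_{p+1},\dots,i_q,\,t$. Write each factor in $B_I$ and $C_I$ as a sum of these lengths and expand. If two pieces are separated by $j\ge1$ cuts, then the product of their lengths occurs $j$ times in $B_I$ and $j-1$ times in $C_I$. Hence $B_I-C_I=\Delta_I(b)$.

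Next we sum $A_I$, $B_I$ and $C_I$ against $w_Ie_I$. Each nonzero term will be a product $gh$ attached to a factorization of $I$, with data
\begin{equation}\label{eq:data}
g,h\ge1,\qquad m=r+g+h,\qquad J\vDash b-r-g,\qquad L\vDash a-r-h.
\end{equation}
Note that summing $gh\,e_re_m\,u_Je_J\,u_Le_L$ over $J$ and $L$ gives $M_{rgh}$.

\begin{enumerate}
\item
If $A_I\ne0$, then $i_p>i_1$, so $p\ge2$. Write $I=rJmL$, where $r$ is the first part and $m$ is the $p$th. Then \eqref{eq:data} holds with $g=s$ and $h=i_p-s-i_1$. Conversely, any data \eqref{eq:data} with $r\ge1$ arise exactly once, since $|rJ|=b-g$ forces $m$ to be the $p$th part of $rJmL$ and $s=g$. As $w_I=r(m-1)u_Ju_L$,
\[
\sum_{I\vDash n}A_Iw_Ie_I=\sum_{r,g,h\ge1}r(m-1)M_{rgh}.
\]

\item
For a nonzero term of $B_I$ with index $k$, write $I=mJL$, where $mJ=i_1\dotsm i_k$. Then \eqref{eq:data} holds with $r=0$, $g=b+m-\sigma_k$ and $h=\sigma_k-b$. Conversely, any data \eqref{eq:data} with $r=0$ arise exactly once, by \eqref{eq:pq}, since $|mJ|=b+h$ lies strictly between $b$ and $b+m$. As $w_I=mu_Ju_L$,
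\[
\sum_{I\vDash n}B_Iw_Ie_I=\sum_{g,h\ge1}(g+h)M_{0gh}.
\]

\item
For a nonzero term of $C_I$ with index $k$, write $I=mJrL$, where $m$ is the first part and $r$ is the $k$th. Then \eqref{eq:data} holds with $g=b+m-\sigma_k$ and $h=\sigma_{k-1}-b$. Conversely, any data \eqref{eq:data} with $r\ge1$ arise exactly once, by \eqref{eq:pq}, since $|mJ|=b+h$ and $|mJr|=b+m-g$ lie strictly between $b$ and $b+m$. As $w_I=m(r-1)u_Ju_L$,
\[
\sum_{I\vDash n}C_Iw_Ie_I=\sum_{r,g,h\ge1}m(r-1)M_{rgh}.
\]
\end{enumerate}
Since $r(m-1)-m(r-1)=g+h$, the sum $\sum_I(A_I+B_I-C_I)w_Ie_I$ is the right side of~\eqref{eq:CC}.
\end{proof}

The two coefficients recorded in \cite[Corollary~3.4]{Wang25} can be read directly from \eqref{eq:CC}.

\begin{corollary}[Wang]
In $X_{\CC_{ab}}$, the coefficient of $e_n$ is $abn$, and that of $e_{n-1}e_1$ is $(a-1)(b-1)(n-2)$.
\end{corollary}
\begin{proof}
Only $(r,g,h)=(0,b,a)$ contributes to $e_n$. No $f_k$ involves $e_1$, so only $(r,g,h)=(1,\,b-1,\,a-1)$ contributes to $e_{n-1}e_1$.
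\end{proof}

As an illustration, take $a=b=3$. Since $f_0=1$, $f_1=0$ and $f_2=e_2$, the terms of \eqref{eq:CC} with $r=0$, $1$ and $2$ give in turn
\[
X_{\CC_{33}}=(54e_6+24e_4e_2+2e_2^3)+16e_5e_1+2e_4e_2,
\]
in agreement with the example in \cite{Wang25}.

\section{A remark on theta graphs}\label{sec:theta}

Replacing the chord by a longer path produces a \emph{theta graph}. \citet{Wang25} conjectured that all of these graphs are $e$-positive, and \citet{CHW24} proved this when the new path has length $2$. Proposition~\ref{prop:path} still accounts for the colorings in which the two vertices of degree $3$ receive different colors. Without the chord, however, these vertices may share a color, and there are three paths to be replaced instead of two. We make no claim about the conjecture.

\end{document}
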